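\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\up}{\upsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ad}{\mathrm{ad}}

\title{T-duality without isometry\\ via flat currents of 2D sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gauged sigma models that were proposed for T-duality along non-isometric directions are known to hide an isometry, so that locally they give only the standard dualities. We remove this obstruction by letting the gauged vector field depend on the dual coordinate. With one gauge field, the resulting action is gauge invariant exactly when the sigma model has a flat current valued in vector fields on a line. Every such current with non-null direction yields a dual model through explicit Buscher rules, and every classical T-duality of Riemannian targets along one direction arises in this way. We then classify these dualities for analytic backgrounds with arbitrary $H$ flux. They come from flat $\mathfrak{sl}(2,\R)$ currents, from chiral currents, or from parafermions. It follows that in dimension three or more a dualizable metric has a non-trivial quadratic Killing tensor. An explicit family of examples shows that neither of the two dual models needs to have a Killing vector.
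\end{abstract}

\tableofcontents

\section{Introduction}

T-duality relates two-dimensional sigma models whose targets may have very different geometry. Its standard derivation \cite{Buscher,RV} starts from an isometry, which is gauged while a Lagrange multiplier keeps the gauge field flat. Most backgrounds have no isometry, and it is a basic question which of them have a dual nevertheless.

Kotov and Strobl \cite{KS} found that a sigma model can be gauged along vector fields that are not Killing. On this basis Chatzistavrakidis, Deser and Jonke (CDJ) \cite{CDJ} proposed a Buscher procedure without isometry, in which the failure of the Killing equation is absorbed by a connection $\omega$. Bouwknegt, Bugden, Klim\v c\'ik and Wright \cite{BBKW} then showed that gauge invariance forces $\omega$ to be flat and that in a parallel frame the vector fields are Killing. The proposal is therefore locally the usual non-Abelian duality. They also stressed that no necessary conditions for dualizability were known.

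More general gaugings, with two connections, were developed in Refs.~\cite{CDJS,SS,Wright}. Sufficient conditions for duality without isometry are provided by Poisson--Lie T-duality and dressing cosets \cite{PL}, which start from a Drinfeld double. General frameworks for a pair of dual models were set up by Alvarez \cite{Alvarez} in terms of canonical transformations (see also \cite{Sfetsos}), and by De Fraja, Marotta and Szabo \cite{DMS} in terms of Courant algebroid relations. The existence theorem of Ref.~\cite{DMS} assumes invariance along the duality directions.

In this paper we treat the problem of duality along one direction in full generality at the local, classical level. We keep the form of the CDJ action, but allow the vector field and the 1-form in it to depend on the Lagrange multiplier. This leads to three results.
\begin{itemize}
\item The action is gauge invariant if and only if a certain current is flat on shell. No further constraint appears, and there is a dual model with explicit background fields (Theorem~\ref{t1} and section~3).
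\item Every T-duality of Riemannian targets along one direction is of this form (Theorem~\ref{t2}). Our conditions are thus necessary as well as sufficient.
\item For analytic Riemannian backgrounds there are three types of such currents (Theorem~\ref{t3}). In dimension at least three, each type implies a hidden Killing tensor.
\end{itemize}
To show that no isometry is hidden this time, we exhibit in section~4 dual pairs in which neither metric has a Killing vector, even locally.

Some of the ingredients are classical. Our flat currents are pseudopotentials in the sense of Wahlquist and Estabrook \cite{WE}, and the duality equations are a B\"acklund transformation, of which Pohlmeyer's transformation of the two-sphere model \cite{Pohlmeyer} is an instance. Both B\"acklund transformations \cite{BCZ,DR} and T-dualities \cite{FSW,GS} have been described as world sheet defects. To our knowledge it has not been shown before that every scalar pseudopotential of this kind produces a dual sigma model, nor have these dualities been classified.

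\section{Action and gauge symmetry}

\subsection{Preliminaries}

We consider the action
\begin{equation}\label{S0}
S_0=\int_{\Sigma_2}\tfrac12 g_{ij}\,\dd X^i\w\star\dd X^j+\int_{\Sigma_3}H
\end{equation}
for maps $X:\Sigma_2\to M$, with $\Sigma_2=\partial\Sigma_3$ and $H$ closed. All considerations are local, and the dilaton is left aside. The world sheet is Lorentzian, with $\sigma^\pm=\tau\pm\sigma$ and $\star\dd\sigma^\pm=\pm\dd\sigma^\pm$. If $H=\dd B$, the Lagrangian is $(g_{ij}-B_{ij})\partial_+X^i\partial_-X^j\,\dd\sigma^-\w\dd\sigma^+$. We identify vectors and 1-forms by means of $g$, and write $\alpha\vee\beta=\alpha\otimes\beta+\beta\otimes\alpha$ and $\alpha^2=\alpha\otimes\alpha$. In terms of the metric connections
\begin{equation}
\nabla^\pm_YZ=\nabla_YZ\mp\tfrac12H(Y,Z,\cdot)~,
\end{equation}
where $\nabla$ is the Levi-Civita connection, the field equation has the two equivalent forms
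\begin{equation}\label{eom}
\nabla^-_{\partial_+}\partial_-X=0~,\qquad \nabla^+_{\partial_-}\partial_+X=0~.
\end{equation}

\subsection{Gauging without isometry}

We introduce a gauge field $A$ and a scalar $\eta$ with values in an interval $I$, and take
\begin{equation}\label{Sg}
S=\int_{\Sigma_2}\tfrac12 g_{ij}\,DX^i\w\star DX^j+\int_{\Sigma_3}H-\int_{\Sigma_2}\vt\w A~,
\end{equation}
where
\begin{equation}
DX^i=\dd X^i-\up^i(X,\eta)A~,\qquad \vt=\dd\eta+\theta~,\qquad\theta=\theta_i(X,\eta)\,\dd X^i~.
\end{equation}
The CDJ action with one gauge field is the special case in which $\up$ is independent of $\eta$ and $\theta=\theta_0-\eta\,\omega$. Here the dependence on $\eta$ is arbitrary. We assume only that $N=g(\up,\up)$ does not vanish.

A dot denotes $\partial_\eta$, while $\dd_M$ and $\Lie_\up$ act at fixed $\eta$. On $\cC=M\times I$ we define
\begin{equation}\label{rules}
V=\up^i\partial_i-(\iota_\up\theta)\,\partial_\eta~,\qquad
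\tilde g=g-\frac{\up^2}{N}+\frac{\vt^2}{N}~,\qquad
\tilde H=H+\dd\Big(\frac{\up\w\vt}{N}\Big)~.
\end{equation}
Since $\vt(V)=0$ and $\up(V)=N$, the kernel of $\tilde g$ is spanned by $V$.

\begin{theorem}\label{t1}
For $g$ of any signature the following statements are equivalent.
\begin{enumerate}
\item[(a)] The data $(\up,\theta)$ satisfy
\begin{align}
\Lie_\up g&=\theta\vee\dot\up-\dot\theta\vee\up~,\label{c1}\\
\iota_\up H&=\dd_M\theta-\theta\w\dot\theta+\up\w\dot\up~.\label{c2}
\end{align}
\item[(b)] The tensors $\tilde g$ and $\tilde H$ descend to the local space $\tilde M$ of orbits of $V$.
\item[(c)] The action \eqref{Sg} has a gauge symmetry that acts on the scalars by $\delta(X,\eta)=\epsilon V$.
\item[(d)] The current $(\star\up-\theta)\,\partial_\eta$ is flat on shell. That is, for every solution $X$ of \eqref{eom} the system
\begin{equation}\label{BT}
\dd\eta+\theta=\star\up
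\end{equation}
has a local solution $\eta$ with any prescribed value at one point.
\end{enumerate}
When they hold, the gauge transformations are
\begin{equation}\label{gt}
\delta X^i=\epsilon\,\up^i~,\qquad\delta\eta=-\epsilon\,\iota_\up\theta~,\qquad
\delta A=\dd\epsilon-\epsilon\,\dot\theta_i\,DX^i+\epsilon\,\dot\up_i\star DX^i~.
\end{equation}
\end{theorem}

The transformation of $A$ has the form found in Ref.~\cite{CDJS}. Its two coefficients are now the $\eta$-derivatives of the data.

\begin{proof}
Let $\cS$ and $\cT$ be the left side minus the right side of \eqref{c1} and \eqref{c2} respectively, and put
\[
\mu=\iota_\up\dot\theta~,\qquad s=\iota_\up\cS/N~,\qquad t=\iota_\up\cT/N~,\qquad s_0=\cS(\up,\up)/N^2~.
\]

(a)$\Leftrightarrow$(b). On $\cC$ we have $\Lie_Vg=\Lie_\up g+\dd\eta\vee\dot\up$ and $\dd\vt=\dd_M\theta+\dd\eta\w\dot\theta$. Substituting $\dd\eta=\vt-\theta$ gives
\[
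\Lie_Vg=\cS-\dot\theta\vee\up+\vt\vee\dot\up~,\qquad
\dd\vt=\iota_\up H-\cT-\up\w\dot\up+\vt\w\dot\theta~.
\]
We contract with $V$, using $\Lie_V\up=\iota_V\Lie_Vg$, $\Lie_V\vt=\iota_V\dd\vt$ and $V(N)=\iota_V\Lie_V\up$:
\begin{equation}\label{LV}
\begin{aligned}
\Lie_V\up&=Ns-\mu\,\up-N\dot\theta+\tfrac12\dot N\vt~,\\
\Lie_V\vt&=-Nt-\mu\,\vt-N\dot\up+\tfrac12\dot N\up~,\\
V(N)&=N^2s_0-2\mu N~.
\end{aligned}
\end{equation}
Moreover $\iota_V\tilde H=\iota_\up H+\Lie_V(\up\w\vt/N)-\dd\vt$. When these formulas are inserted in \eqref{rules}, all terms without $\cS$ or $\cT$ cancel:
\begin{align}
\Lie_V\tilde g&=\cS-\up\vee s+s_0\up^2-\vt\vee t-s_0\vt^2~,\label{Lg}\\
\iota_V\tilde H&=\cT-\up\w t+s\w\vt-s_0\,\up\w\vt~.\label{LH}
\end{align}
Since $\iota_V\tilde g=0$ and $\dd\tilde H=0$, statement (b) means that both expressions vanish. This clearly follows from (a). Conversely, the terms of \eqref{Lg} containing $\vt$ give $s_0=0$ and $t=0$. Then \eqref{LH} gives $s=0$ and $\cT=0$, and \eqref{Lg} gives $\cS=0$.

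(b)$\Leftrightarrow$(c). Completing the square in $A$, we obtain
\begin{equation}\label{square}
S=\tilde S+\int_{\Sigma_2}\tfrac12N\hat A\w\star\hat A~,\qquad \hat A=A-\frac{\up-\star\vt}{N}~,
\end{equation}
where $\tilde S$ is the action \eqref{S0} for the map $\Phi=(X,\eta)$ and the background $(\tilde g,\tilde H)$. Under $\delta\Phi=\epsilon V$ its Lagrangian changes by $\epsilon\,(\Lie_V\tilde g-\iota_V\tilde H)(\partial_+\Phi,\partial_-\Phi)$, up to a total derivative. At $\hat A=0$ the second term of \eqref{square} is stationary under any variation, so (c) implies (b).

If (b) holds, $\tilde S$ is invariant. The transformations \eqref{gt} and the formulas \eqref{LV} with $\cS=\cT=0$ give
\[
\delta N=-2\epsilon\mu N~,\qquad\delta\hat A=\epsilon\big(\mu\hat A-\tfrac12\dot N\star\hat A\big)~,
\]
which leaves $N\hat A\w\star\hat A$ invariant too.

(a)$\Leftrightarrow$(d). With $J^\pm=\pm\up-\theta$, the system \eqref{BT} reads $\partial_\pm\eta=J^\pm(\partial_\pm X)$. By \eqref{eom}, its integrability condition is $\mathcal R(\partial_+X,\partial_-X)=0$, where
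\begin{equation}\label{R}
\mathcal R(Y,Z)=(\nabla^-_YJ^-)(Z)-(\nabla^+_ZJ^+)(Y)+J^+(Y)\dot J^-(Z)-J^-(Z)\dot J^+(Y)~.
\end{equation}
The first two terms sum to $-\Lie_\up g-\dd_M\theta+\iota_\up H$. The last two sum to $\theta\vee\dot\up-\dot\theta\vee\up+\theta\w\dot\theta-\up\w\dot\up$. Hence $\mathcal R=\cT-\cS$. The values of $X$, $\partial_\pm X$ and $\eta$ at one point can be prescribed freely, so (d) is equivalent to $\mathcal R=0$. As $\cS$ is symmetric and $\cT$ is antisymmetric, this is (a).
\end{proof}

\subsection{Relation to the hidden isometry}\label{hidden}

The action keeps its form under a redefinition $\eta\to\eta'(X,\eta)$, with
\begin{equation}\label{redef}
\up'=\dot\eta'\,\up~,\qquad\vt'=\dot\eta'\,\vt~,\qquad A'=A/\dot\eta'~.
\end{equation}
The condition $\up\w\dot\up=0$ is invariant under \eqref{redef}. Suppose that it holds. Then a redefinition achieves $\dot\up=0$. The $\eta$-derivative of \eqref{c1} now gives $\ddot\theta=0$, and that of \eqref{c2} gives $\dd_M\dot\theta=0$. Writing $\dot\theta=\dd\phi$ and passing to $\eta'=e^\phi\eta$ makes all data independent of $\eta'$. We are left with the standard conditions $\Lie_\up g=0$ and $\iota_\up H=\dd\theta$ \cite{HS}. This is the result of Ref.~\cite{BBKW} for one gauge field.

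The new dualities are those with $\up\w\dot\up\neq0$. For them the gauged direction in $M$ turns as $\eta$ varies, and no redefinition \eqref{redef} can undo this.

\section{T-duality}

From now on $(\up,\theta)$ satisfy \eqref{c1} and \eqref{c2}.

\subsection{Obtaining the dual model}

By \eqref{square}, the equation of motion of $A$ is $\hat A=0$. Eliminating $A$ leaves $\tilde S$, which by Theorem~\ref{t1} depends only on the projection $\tilde X$ of $(X,\eta)$ to $\tilde M$. The dual model is therefore the sigma model on $\tilde M$ with background \eqref{rules}. Its metric is non-degenerate and has the signature of $g$. Explicit fields are obtained by restricting \eqref{rules} to any hypersurface transverse to $V$. For data independent of $\eta$ these are the Buscher rules.

The construction is an involution. Choose a function $\tilde\eta$ on $\cC$ with $V(\tilde\eta)=1$, so that locally $\cC=\tilde M\times\tilde I$, and put
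\begin{equation}\label{inv}
\tilde\up=\vt/N~,\qquad\tilde\vt=\up/N~.
\end{equation}
Then $\tilde\up=\tilde g(\partial_\eta,\cdot)$ has squared norm $\tilde N=1/N$, and $\tilde\vt(V)=1$. These are therefore admissible data for $\tilde M$, with $\tilde V=\partial_\eta$. Applying \eqref{rules} to them returns $g$ and $H$, which descend along $\partial_\eta$. By Theorem~\ref{t1}, the system $\tilde\vt=\star\tilde\up$ is integrable on every solution of the dual model. It is the same system as \eqref{BT}.

\subsection{Recovering the ungauged model}

The field $\eta$ no longer enters linearly, but the original model is still recovered in the gauge $A=0$. Take any solution of the gauged theory. It has $\hat A=0$, and $\tilde X$ solves the dual field equations. Gauge transformations change $\tilde\eta$ arbitrarily while preserving $\tilde X$ and $\hat A=0$. By the preceding paragraph, we can choose $\tilde\eta$ so that \eqref{BT} holds. Then $A=(\up-\star\vt)/N=0$.

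At $A=0$ the $X$-equation of \eqref{Sg} is the field equation of \eqref{S0}, the $\eta$-equation is empty, and the $A$-equation is \eqref{BT}. Conversely, every solution $X$ of \eqref{S0}, together with a solution $\eta$ of \eqref{BT}, solves the gauged theory with $A=0$. Thus solutions of the two models correspond to each other, with one integration constant in each direction, as in the isometric case.

\subsection{Necessity of the conditions}\label{nec}

To show that nothing has been missed, we need a definition of duality that makes no reference to gauging. We use the canonical one of Ref.~\cite{Alvarez}, adapted to a correspondence with one-dimensional fibres as in Refs.~\cite{FSW,DMS}.

Let $(M,g,H)$ and $(\tilde M,\tilde g,\tilde H)$ be Riemannian backgrounds of equal dimension. Let $\cC$ be a manifold of one dimension more, with submersions $p:\cC\to M$ and $\tilde p:\cC\to\tilde M$ whose fibres are nowhere tangent to each other. Let $F$ be a 2-form on $\cC$ with $\dd F=\tilde H-H$, pullbacks being understood. For a path $c(\sigma)$ in $\cC$, we relate the phase space variables by
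\begin{equation}\label{can}
X=p(c)~,\qquad\tilde X=\tilde p(c)~,\qquad\tilde P-P=\iota_{c'}F~.
\end{equation}
Here a prime is $\partial_\sigma$, and $P=g(\partial_\tau X,\cdot)$. The canonical momentum is $\pi=P-\iota_{X'}B$. Locally $F-\tilde B+B=\dd\alpha$, so \eqref{can} reads $\tilde\pi-\pi=\iota_{c'}\dd\alpha$. This is the canonical transformation with generating functional $\int c^*\alpha$. We call it a \emph{T-duality along one direction} if it preserves the Hamiltonian density, that is, if \eqref{can} implies
\begin{equation}\label{ham}
|X'|_g^2+|P|_g^2=|\tilde X'|_{\tilde g}^2+|\tilde P|_{\tilde g}^2~.
\end{equation}

\begin{theorem}\label{t2}
Every solution of \eqref{c1} and \eqref{c2} on a Riemannian background defines a T-duality along one direction, with $F=\up\w\vt/N$. Locally, every T-duality along one direction is of this form.
\end{theorem}

\begin{proof}
Let $v$ span $\ker\tilde p_*$ and $\tilde v$ span $\ker p_*$, with unit length for $g$ and $\tilde g$ respectively. Put $e=g(v,\cdot)$ and $\tilde e=\tilde g(\tilde v,\cdot)$, and let $W\subset T^*\cC$ be the annihilator of $v$ and $\tilde v$. Then $T^*M=\R e\oplus W$ and $T^*\tilde M=\R\tilde e\oplus W$ are orthogonal decompositions.

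Write $\iota_{c'}F=a\,e+\tilde a\,\tilde e+\gamma_0$ with $\gamma_0\in W$. The solutions of \eqref{can} are $P=-a\,e+\gamma$ and $\tilde P=\tilde a\,\tilde e+\gamma+\gamma_0$, where $\gamma\in W$ is arbitrary. For $c'=0$, condition \eqref{ham} says that the two norms on $W$ agree, which means $g-e^2=\tilde g-\tilde e^2$. The terms linear in $\gamma$ then give $\gamma_0=0$ for all $c'$, so $F=\varphi\,e\w\tilde e$ for a function $\varphi$. What remains of \eqref{ham} is $(1-\varphi^2)(e^2-\tilde e^2)=0$. After choosing the sign of $\tilde v$, the definition is therefore equivalent to $F=e\w\tilde e$ together with
\begin{equation}\label{sym}
\tilde g=g-e^2+\tilde e^2~,\qquad\tilde H=H+\dd(e\w\tilde e)~.
\end{equation}
The rules \eqref{rules} are of this form, with $e=\up/\sqrt N$ and $\tilde e=\vt/\sqrt N$.

Conversely, given \eqref{sym}, choose a fibre coordinate $\eta$ for $p$ with $\tilde e(\partial_\eta)>0$. Define $N$, $\theta$ and $\up$ by $\tilde e=(\dd\eta+\theta)/\sqrt N$ and $\up=\sqrt N e$. Then \eqref{sym} becomes \eqref{rules}, and statement (b) of Theorem~\ref{t1} holds. Hence so does (a).
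\end{proof}

\section{Example: an anisotropic sphere}

A first solution with $\up\w\dot\up\ne0$ lives on the unit sphere. Take an orthonormal coframe with $\nabla e^1=\omega\otimes e^2$ and $\dd\omega=-e^1\w e^2$. Then $\up=\cos\eta\,e^1+\sin\eta\,e^2$ and $\theta=\omega$ solve \eqref{c1} and \eqref{c2} with $H=0$. The round sphere has many Killing vectors, however, so we turn to a family in which there need not be any.

\subsection{The backgrounds and the duality}

Let $\langle\,,\rangle$ be the form of signature $(+,+,+,-)$ on $\R^4$, and let $\Lambda$ be a real $4\times4$ matrix with adjoint $\Lambda^*$. Inside the future light cone consider the surfaces
\begin{equation}
M=\{y:\langle\Lambda^*y,\Lambda^*y\rangle=1\}~,\qquad
\tilde M=\{\tilde y:\langle\Lambda\tilde y,\Lambda\tilde y\rangle=1\}~,
\end{equation}
with their induced Riemannian metrics and with $H=\tilde H=0$. We claim that
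\begin{equation}
\cC=\{(y,\tilde y)\in M\times\tilde M:\langle y,\Lambda\tilde y\rangle=0\}
\end{equation}
defines a T-duality along one direction.

The tangent plane of $M$ is orthogonal to $y$ and $\Lambda\Lambda^*y$, and similarly for $\tilde M$. On $\cC$ put
\[
k=\langle\Lambda\tilde y,\Lambda\Lambda^*y\rangle=\langle\Lambda^*y,\Lambda^*\Lambda\tilde y\rangle~,\qquad
\nu=\Lambda\tilde y-ky~,\qquad\tilde\nu=\Lambda^*y-k\tilde y~.
\]
Then $\nu$ and $\tilde\nu$ are unit tangent vectors of $M$ and $\tilde M$. The differential of $\langle y,\Lambda\tilde y\rangle$ on $M\times\tilde M$ is $\langle\nu,\dd y\rangle+\langle\tilde\nu,\dd\tilde y\rangle$. So $\cC$ is smooth, both projections are submersions, and on $\cC$
\[
f:=\langle\nu,\dd y\rangle=-\langle\tilde\nu,\dd\tilde y\rangle~.
\]
Complete $\nu$ and $\tilde\nu$ to orthonormal tangent frames by $v$ and $\tilde v$, and put $e=\langle v,\dd y\rangle$ and $\tilde e=\langle\tilde v,\dd\tilde y\rangle$. Then $g=e^2+f^2$ and $\tilde g=\tilde e^2+f^2$, which is the first condition in \eqref{sym}.

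For the second condition we compute
\[
\dd e=f\w\langle v,\dd\nu\rangle=f\w\big(\langle v,\Lambda\dd\tilde y\rangle-k\,e\big)~,\qquad
\dd\tilde e=-f\w\big(\langle\tilde v,\Lambda^*\dd y\rangle-k\,\tilde e\big)~.
\]
Now $\dd\tilde y$ contains only $f$ and $\tilde e$, while $\dd y$ contains only $f$ and $e$. Hence $\dd e\w\tilde e$ and $\dd\tilde e\w e$ both equal $-k\,f\w e\w\tilde e$. It follows that $\dd(e\w\tilde e)=0$, which proves the claim.

\subsection{The dual model}

Fix $a_1>a_2>\beta^2>a_3>0$, set $\alpha^2=\beta^2-a_3$ and $\lambda_i^2=a_i-\beta^2$ for $i=1,2$, and take
\[
\Lambda(y_1,y_2,y_3,y_0)=(\lambda_1y_1,\,\lambda_2y_2,\,\alpha y_0,\,\beta y_3)~.
\]
Writing $y\propto(\mathbf n,1)$ and $\tilde y\propto(\tilde{\mathbf n},1)$ with unit vectors $\mathbf n$ and $\tilde{\mathbf n}$, we find
\begin{equation}\label{pair}
g=\frac{\dd\mathbf n\cdot\dd\mathbf n}{\sum_ia_in_i^2}~,\qquad
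\tilde g=\frac{\dd\tilde{\mathbf n}\cdot\dd\tilde{\mathbf n}}{\sum_i\tilde a_i\tilde n_i^2}~,\qquad
\tilde a=(a_1-a_3,\;a_2-a_3,\;-a_3)~.
\end{equation}
The correspondence is $\lambda_1n_1\tilde n_1+\lambda_2n_2\tilde n_2+\alpha n_3=\beta\tilde n_3$. Here $M$ is a smooth sphere, and $\tilde M$ is the annulus on which the denominator of $\tilde g$ is positive. In the limit $a_1=a_2=\beta^2$ we recover the sausage of Ref.~\cite{FOZ} and its Buscher dual.

Put $u=\sum a_in_i^2$, $w_i=a_in_i^2/u$ and $\rho=\sum w_ia_i$. The Gauss curvature is $K=u(1+\frac12\Delta\log u)$, with $\Delta$ the round Laplacian. This gives
\begin{equation}
K=a_1+a_2+a_3-2\rho~,\qquad|\nabla K|^2=16\sum_iw_ia_i(a_i-\rho)^2~.
\end{equation}
Where $n_1n_2n_3\neq0$, the $w_i$ subject to $\sum w_i=1$ are coordinates. The level sets of $K$ are lines with direction $\delta w_i=1/\prod_{j\ne i}(a_i-a_j)$. Along this direction, $|\nabla K|^2/16$ changes by the second divided difference of the cubic $a(a-\rho)^2$, which equals $K$.

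Thus $K$ and $|\nabla K|^2$ are independent functions on a dense open set, and there is no local Killing vector. The argument needs only that the $a_i$ are distinct and non-zero, so it applies to $\tilde g$ as well. In particular, neither metric belongs to a Poisson--Lie model on a two-dimensional group. Such a model always has a Killing vector, given by right translation along the kernel of its cocycle.

The two metrics can be quite different. For $a=(4,3,2)$ one has $1\le K\le5$ on the sphere and $\tilde K\le-1$ on the annulus.

There is also a simple check beyond the classical level. The one-loop flow $\partial_tg=-2\,\mathrm{Ric}$ preserves the form \eqref{pair} and reduces to
\[
\partial_ta_i=2a_i(a_1+a_2+a_3-2a_i)~.
\]
Polynomial solutions of this kind are familiar from logarithmic diffusion \cite{King}. Substitution shows that $\tilde a$ obeys the same equations as $a$, so this duality commutes with the flow.

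\section{All dualities along one direction}

\subsection{The three types}

Conditions \eqref{c1} and \eqref{c2} allow an arbitrary dependence on $\eta$. We now determine which dependence can actually occur. Recall that $J^\pm=\pm\up-\theta$.

\begin{theorem}\label{t3}
Let $g$ be Riemannian, and let $g,H,\up,\theta$ be real analytic and satisfy \eqref{c1} and \eqref{c2}. Fix any $x_0\in M$. For all $\eta_0$ outside a discrete subset of $I$, a redefinition \eqref{redef} near $(x_0,\eta_0)$ brings the data to one of the following forms, up to exchange of the labels $\pm$.
\begin{enumerate}
\item[(R)] \emph{Riccati type.} Both $\up=\sum_{a=0}^2\up_a\eta^a$ and $\theta=\sum_{a=0}^2\theta_a\eta^a$ are quadratic in $\eta$, and
\begin{equation}\label{ric}
\Lie_{\up_c}g=C^{ab}_c\,\theta_a\vee\up_b~,\qquad
\iota_{\up_c}H=\dd\theta_c-\tfrac12C^{ab}_c\,(\theta_a\w\theta_b-\up_a\w\up_b)~.
\end{equation}
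Here $[\eta^a\partial_\eta,\eta^b\partial_\eta]=C^{ab}_c\,\eta^c\partial_\eta$ defines the structure constants of $\mathfrak{sl}(2,\R)$.
\item[(C)] \emph{Chiral type.} $J^-=0$, and $J^+$ is an arbitrary curve, parametrized by $\eta$, in the space of $\nabla^+$-parallel 1-forms.
\item[(P)] \emph{Parafermionic type.} For 1-forms $a,b,\psi_0$ and finitely many complex 1-forms $\psi_q$ on $M$, labelled by constants $q>0$,
\[
J^-=a~,\qquad J^+=b+\eta\,\psi_0+\sum_q\mathrm{Re}\big(e^{iq\eta}\psi_q\big)~,
\]
where $\nabla^+\psi_0=0$, $\ \nabla^+_Z\psi_q=-iq\,a(Z)\,\psi_q$, and $(\nabla^-_Ya)(Z)-(\nabla^+_Zb)(Y)=\psi_0(Y)\,a(Z)$.
\end{enumerate}
Conversely, all such data solve \eqref{c1} and \eqref{c2}, and define a duality wherever $\up\neq0$.
\end{theorem}

The first equation in \eqref{ric} is the CDJ condition $\Lie_{\up_c}g=\omega^b_c\vee\up_b$, with $\omega^b_c=C^{ab}_c\theta_a$. The second equation prescribes the curvature of $\omega$, which in general is not zero. The three vector fields $\up_a$ need not close under the Lie bracket, and only the combination $\up$ is gauged. Buscher duality is the case in which only $\up_0$ and $\theta_0$ are present.

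Type (C) occurs in flat space and in WZW models. Related non-linear dualities of flat space appear in Ref.~\cite{Alvarez}. The equations of type (P), with $\psi_0=0$, are those obeyed by the gauge field and the classical parafermions of a $G/U(1)$ gauged WZW model \cite{BCR}. Types (C) and (P) require a parallel subbundle of rank one or two for $\nabla^+$ or $\nabla^-$, unless the data are already of type (R). If there is no such subbundle, dualities along one direction are given exactly by flat $\mathfrak{sl}(2,\R)$ currents.

The converse in Theorem~\ref{t3} follows by substitution in \eqref{R}. We prove the direct statement in the next three subsections. We use one classical result, due to Lie (see e.g.\ \cite{Olver}). A finite-dimensional Lie algebra of analytic vector fields on an interval is, near any point where they do not all vanish, spanned by the first one, two or three of $\partial_y,\,y\partial_y,\,y^2\partial_y$ for a suitable coordinate $y$.

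\subsection{The holonomy algebras}

We take $M$ to be a coordinate ball centred at $x_0$. An analytic vector field $Y$ on $M$ has two lifts to $\cC$, namely $Y^\pm=Y+J^\pm(Y)\,\partial_\eta$. Since $[Y,Z]=\nabla^-_YZ-\nabla^+_ZY$, the condition $\mathcal R=0$ is equivalent to
\begin{equation}\label{key}
[Y^+,Z^-]=(\nabla^-_YZ)^--(\nabla^+_ZY)^+~.
\end{equation}

Let $\cD^\pm_1$ be the space of all lifts $Y^\pm$. Put $\cD^\pm_{k+1}=\cD^\pm_k+[\cD^\pm_1,\cD^\pm_k]$, and let $\cD^\pm$ be the union over $k$. The Leibniz rule shows that each $\cD^\pm_k$ is a finitely generated module over the analytic functions on $M$. The Jacobi identity gives $[\cD_j^\pm,\cD_k^\pm]\subset\cD^\pm_{j+k}$. All these vector fields project to $M$, so $\cD^\pm_k=\cD^\pm_1\oplus\cV^\pm_k$, where $\cV^\pm_k$ consists of vertical fields.

Restricting $\cV_k^\pm$ to the fibre over $x_0$ gives a finite-dimensional space $\fh^\pm_k$ of vector fields on $I$. The unions $\fh^\pm$ are Lie algebras. They are the infinitesimal holonomy algebras of the two lifts. Finally we set
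\begin{equation}
U=\{\up(Y)\,\partial_\eta:Y\in T_{x_0}M\}~,\qquad\fg=\fh^++\fh^-+U~.
\end{equation}
Note that $Y^+-Y^-=2\up(Y)\,\partial_\eta$.

\begin{lemma}\label{l1}
The following statements hold, also with the labels $\pm$ exchanged.
\begin{enumerate}
\item[(i)] $\fg$ is a Lie algebra, and
$[\fh^+_k,\fh^-_j]\subset\fh^+_k+\fh^-_j+U$ and $[\fh^+_k,U]\subset\fh^+_{k+1}+U$.
\item[(ii)] Every element of $\fh^+$ acts on $(\fh^++U)/\fh^+$ semisimply, with purely imaginary eigenvalues.
\item[(iii)] $\fg$ is generated by $\fh^+$ and $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first show that
\begin{equation}\label{filt}
[\cD^+_k,\cD^-_j]\subset\cD^+_k+\cD^-_j
\end{equation}
by induction on $k+j$. The case $k=j=1$ is \eqref{key}. Otherwise we may assume $k\geq2$, by symmetry. For $u\in\cD^+_{k-1}$ and $f\in\cD^-_j$ we have
\[
[[Y^+,u],f]=[Y^+,[u,f]]-[u,[Y^+,f]]~.
\]
Both terms lie in $\cD^+_k+\cD^-_j$ by the cases $(k-1,j)$ and $(1,j)$. This proves \eqref{filt}.

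The vertical elements of $\cD^+_k+\cD^-_j$ are the sums of an element of $\cV^+_k+\cV^-_j$ and a field $Y^+-Y^-$. Taking vertical elements in \eqref{filt} and restricting to the fibre gives (i).

(ii) For each $u\in\cD^+$ there is a derivation $\delta_u$ of $TM$, along the projection of $u$, that preserves $g$ and satisfies
\[
[u,Z^-]\equiv(\delta_uZ)^-\pmod{\cD^+}\qquad\text{for all }Z~.
\]
For $u=Y^+$ this is \eqref{key}, with $\delta_u=\nabla^-_Y$. The property passes to commutators by the Jacobi identity. If $u$ is vertical, $\delta_u$ is a skew-symmetric endomorphism, and the congruence becomes
\[
[u,\up(Z)\partial_\eta]\equiv\up(\delta_uZ)\,\partial_\eta
\]
modulo vertical elements of $\cD^+$. So the action of $u$ on $(\fh^++U)/\fh^+$ is a quotient of a skew-symmetric operator on the Euclidean space $T_{x_0}M$.

(iii) Let $\mathcal G$ be the Lie algebra generated by the $\cV_k^+$ and the fields $Z^+-Z^-$. By \eqref{filt}, $\ad_{Y^+}$ maps these generators into $\mathcal G$. Hence $\cD^+_1+\mathcal G$ is a Lie algebra. It contains $\cD^-_1$, and therefore all of $\cD^-$. Taking vertical elements gives (iii).
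\end{proof}

\subsection{Finite dimension}

The central step is the following.

\begin{lemma}\label{l2}
If neither $\fh^+$ nor $\fh^-$ is Abelian, then $\fg$ is finite-dimensional.
\end{lemma}

The proof uses an identity known from Razmyslov's work on Lie algebras of vector fields on a line \cite{Razmyslov}. If $W$ denotes the Wronskian of the coefficient functions, then
\begin{equation}\label{Wr}
\sum_{\pi\in S_3}\mathrm{sgn}(\pi)\,[f_{\pi(1)},[f_{\pi(2)},[f_{\pi(3)},h]]]=-2\,W(f_1,f_2,f_3)\,h~.
\end{equation}
Indeed, the left side contains three derivatives in total and is alternating in the $f_i$, so it is a constant times $Wh$. The constant is fixed by taking coefficients $(1,\eta,\eta^2)$ for the $f_i$ and $1$ for $h$.

Among four linearly independent analytic vector fields, some three have a non-constant Wronskian. Otherwise, expanding the vanishing determinant with rows $f_i,f_i,\dot f_i,\ddot f_i$ would give a linear relation with constant coefficients. That relation is non-trivial, because independent analytic functions have a Wronskian that is not identically zero.

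\begin{proof}[Proof of Lemma~\ref{l2}]
Suppose that $\fg$ is infinite-dimensional. By symmetry we may assume that $\fh^-$ is. Choose $f_1,f_2,f_3\in\fh^-_j$ with non-constant Wronskian $w$. By \eqref{Wr}, multiplication by $w$ preserves both $\fh^-$ and $\fg$.

\emph{Step 1: the span of $\fg$ over the field $\R(w)$ is finite-dimensional.} By \eqref{Wr} and Lemma~\ref{l1}(i),
\[
w\,\fh^+_k\subset\fh^+_k+E~,\qquad E=\fh^-_{3j}+U~,
\]
where $E$ does not depend on $k$. For a basis $\mathbf u$ of $\fh_k^+$, this says that $(w-\mathsf M)\mathbf u$ has entries in $E$ for some constant matrix $\mathsf M$. Since $w$ is not constant, $w-\mathsf M$ is invertible over $\R(w)$. Therefore $\fh^+\subset\R(w)E$. There are now two cases.

Suppose that $\fh^+$ is infinite-dimensional, so that it has a non-constant Wronskian $w_+$. Multiplication by $w_+$ preserves the finite-dimensional $\R(w)$-span of $\fh^+$. Hence $w_+$ is algebraic over $\R(w)$. The argument above with the labels exchanged gives $\fh^-\subset\R(w_+)E'$ for a finite-dimensional real space $E'$. The claim follows.

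Suppose instead that $\fh^+$ is finite-dimensional. Being non-Abelian, it contains $\partial_y$ and $y\partial_y$ for some coordinate $y$ on a subinterval, to which we may restrict by analyticity. By Lemma~\ref{l1}(i), $\fg$ is the union of the finite-dimensional $\fh^+$-modules $\fh^++\fh^-_l+U$. On each of them $\partial_y$ acts nilpotently, because $[\partial_y,y\partial_y]=\partial_y$. So $\fg\subset\R[y]\partial_y$, and $w$ is a non-constant polynomial in $y$. The claim follows again.

\emph{Step 2: $\fg$ embeds in formal Laurent vector fields.} Let $\mathbb K$ be the algebra of meromorphic functions on $I$ that preserve $\R(w)\fg$ under multiplication. It has no zero divisors and, by Step~1, finite dimension over $\R(w)$. So it is a finite field extension of $\R(w)$. For $f,h\in\fg$ we have
\[
f(w)\,h=[f,wh]-w[f,h]\in\fg~.
\]
Hence $f(w)\in\mathbb K$, and $f=f(w)\,\partial_w$.

Expansion in Puiseux series at $w=\infty$ embeds $\mathbb K$ in $\mathbb C((z))$, with $w=z^{-d}$ for some $d\ge1$. The embedding commutes with $\partial_w$, since a derivation extends uniquely to an algebraic extension. We may therefore regard $\fg$ as a real subalgebra of $\mathbb C((z))\partial_z$.

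We say that $f=c_fz^{r+1}\partial_z+\dots$, with $c_f\ne0$, has order $r$. Let $\fm_r$ be the space of fields of order at least $r$. If $f$ and $h$ have different orders $r$ and $s$, then $[f,h]$ has order $r+s$ and leading coefficient $(s-r)c_fc_h$. Since $w\,\fh^-\subset\fh^-$, the orders occurring in $\fh^-$ are unbounded below.

\emph{Step 3: $\fh^+\subset\fm_0$.} Suppose that $u\in\fh^+_k$ has negative order. Choose $l$ so large that the least order $r$ in $\fh^-_l$ lies below all orders in $\fh^+_k+U$, and let $f\in\fh_l^-$ have order $r$. Then $[u,f]$ has order less than $r$. But it belongs to $\fh^+_k+\fh^-_l+U\subset\fm_r$, a contradiction.

\emph{Step 4: the contradiction.} By Step~3 and Lemma~\ref{l1}(iii), $U$ contains elements of negative order. Let $x\in U$ have the least order, $-m<0$.

For $u\in\fh^+$, let $\chi(u)$ be the coefficient of $z\partial_z$. The coefficient of $z^{1-m}\partial_z$ is a non-zero complex-valued functional on $(\fh^++U)/\fh^+$. It is an eigenvector of the transpose of $\ad_u$, with eigenvalue $-m\chi(u)$. So Lemma~\ref{l1}(ii) gives
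\begin{equation}\label{imag}
\chi(\fh^+)\subset i\,\R~.
\end{equation}

Commutators in $\fh^+$ lie in $\fm_1$, and they do not all vanish. Let $r$ be the least positive order occurring in $\fh^+$, and let $u\in\fh^+$ be any element of order $r$. Consider the action of $u$ on
\[
(\fh^++U+\fm_r)/(\fh^++\fm_r)~.
\]
It is nilpotent, because it raises the order. It is also semisimple, by Lemma~\ref{l1}(ii). Hence it is zero, and $[u,x]\equiv u_0\pmod{\fm_r}$ for some $u_0\in\fh^+$.

This $u_0$ has order $r-m<r$. By Step~3 and the choice of $r$, its order must be zero. Thus $m=r$ and
\[
\chi(u_0)=-2r\,c_uc_x\neq0~.
\]
The element $[u_0,u]\in\fh^+$ also has order $r$, with leading coefficient $r\chi(u_0)c_u$. Applying the same argument to it produces an element of $\fh^+$ on which $\chi$ equals $r\chi(u_0)^2$. By \eqref{imag} this number is both imaginary and negative real, which is impossible.
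\end{proof}

\subsection{Normal forms}

We can now finish the proof of Theorem~\ref{t3}. An Abelian algebra of analytic vector fields on an interval has dimension at most one. By Lemma~\ref{l2}, after exchanging labels if necessary, either $\fg$ is finite-dimensional or $\dim\fh^-\le1$. In both cases $\fh^-$ is finite-dimensional.

Take coordinates with $x_0=0$. Redefine $\eta$ near $(x_0,\eta_0)$ by transporting it along the $(-)$-lifts of the rays through the origin. This achieves the radial gauge $x^iJ^-_i=0$, and it does not change the fibre over $x_0$.

In this gauge, the derivative of a vertical field along the ray with constant direction $Y$ is its bracket with $Y^-$. The vertical part of $\cD^-$ is stable under this bracket. So all Taylor coefficients, along each ray, of a vertical element of $\cD^-$ lie in $\fh^-$. By analyticity such an element takes values in $\fh^-$ near $x_0$. The radial gauge formula
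\[
J^-_i(x)\,\partial_\eta=\int_0^1\!\dd s\;s\,x^j\,[\partial_j^-,\partial_i^-](sx)
\]
then shows that $J^-\partial_\eta$ takes values in $\fh^-$.

\emph{The case $\dim\fg<\infty$.} The same Taylor argument applies to the vertical part of $\cD^++\cD^-$. It shows that $\up\,\partial_\eta$ takes values in $\fg$. Since $\up\ne0$, not all elements of $\fg$ vanish at $\eta_0$. By Lie's theorem we can reparametrize $\eta$ so that $J^-$ and $\up$ are quadratic. Expanding \eqref{c1} and \eqref{c2} in $\eta$ gives type (R).

\emph{The case $\dim\fh^-\leq1$.} Away from the zeros of a generator of $\fh^-$, if there is one, we can reparametrize $\eta$ so that $J^-=a$ is independent of $\eta$. If $\dd a=0$, a shift of $\eta$ sets $a=0$. Then \eqref{R} reduces to $\nabla^+J^+=0$, which is type (C).

Otherwise, differentiate $\mathcal R=0$ with respect to $\eta$. For $\Psi=\dot J^+$ this gives
\begin{equation}\label{Psi}
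\nabla^+_Z\Psi+a(Z)\dot\Psi=0~,\qquad\text{and hence}\qquad R^+(Y,Z)\Psi+\dd a(Y,Z)\dot\Psi=0~,
\end{equation}
where $R^+$ is the curvature of $\nabla^+$. Over a point $x_1$ where $\dd a\neq0$, we obtain $\dot\Psi=\mathsf B\Psi$ with $\mathsf B$ skew-symmetric and independent of $\eta$. The minimal polynomial $Q$ of $\mathsf B$ has simple imaginary roots.

The 1-form $Q(\partial_\eta)\Psi$ vanishes over $x_1$ and satisfies the first equation in \eqref{Psi}, which is a linear transport equation. It therefore vanishes on an open set, and so identically. Thus $J^+$ has the form stated in (P). Separating the modes in $\mathcal R=0$ gives the remaining equations. This completes the proof of Theorem~\ref{t3}.

\subsection{A hidden Killing tensor}

\begin{corollary}
Let $\dim M\ge3$. If a Riemannian background has an analytic T-duality along one direction, then near each point covered by $\cC$ its metric has a symmetric Killing 2-tensor that is not a multiple of $g$.
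\end{corollary}

\begin{proof}
We apply Theorems~\ref{t2} and \ref{t3}. The connection $\nabla^+$ has the same geodesics as $\nabla$, so every $\nabla^+$-parallel symmetric tensor is Killing. In type (C) we take $\up^2$ at fixed $\eta$. In type (P) we take $\psi_q\vee\bar\psi_q$ for some non-zero $\psi_q$; if there is none, the data are of type (R). These tensors are non-zero and of rank at most two.

In type (R), equation \eqref{c1} implies that along a geodesic with velocity $Y$
\[
\frac{\dd}{\dd s}\,\up(Y)\partial_\eta=[\,\theta(Y)\partial_\eta,\up(Y)\partial_\eta\,]~.
\]
The Killing form of $\mathfrak{sl}(2,\R)$ therefore gives a conserved quantity,
\begin{equation}
\kappa(Y,Y)=\up_1(Y)^2-4\,\up_0(Y)\,\up_2(Y)~.
\end{equation}
As the pullback of a form of signature $(2,1)$, it cannot be definite when $\dim M\geq3$. So $\kappa$ is the required tensor unless it vanishes identically. In that case the polynomials $\up(Y)$ span a null line at each point of $M$, so $\up\w\dot\up=0$. Section~\ref{hidden} then provides a Killing vector, and we take its square.
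\end{proof}

A generic metric has no such Killing tensor, even locally \cite{KM}. Thus duality along one direction survives the loss of all isometries, but it remains a special property of the background.

\section{Conclusions}

We have shown that the CDJ gauging yields T-dualities with no underlying isometry once the gauged vector field is allowed to depend on the dual coordinate. The conserved current of Buscher's procedure is replaced by a flat current valued in vector fields on a line. The existence of such a current is necessary and sufficient for a Riemannian background to have a dual along one direction, and the dual is given by \eqref{rules}. For analytic data the current is of Riccati, chiral or parafermionic type. In dimension three or more, the hidden isometry of Ref.~\cite{BBKW} is replaced by a hidden Killing tensor.

These results are local and classical. We have not determined the dilaton shift or the conditions under which conformal invariance is preserved, and compatibility with the one-loop flow was checked only for the pair \eqref{pair}. The classification uses analyticity and the positivity of the metric, so Lorentzian targets may admit further types. Finally, with one gauge field the orbits of $V$ automatically form a foliation. With several gauge fields involutivity becomes an additional condition, and the corresponding classification remains open.

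\end{document}
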